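\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Exponential Instability of Gel'fand's Problem]{On Exponential Instability of Gel'fand's Inverse Spectral Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
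Gel'fand's problem is to recover a compact Riemannian manifold from its Laplace eigenvalues and the values of its eigenfunctions on the boundary or on an open set. We show that it is exponentially unstable, even with data on the whole boundary or on the complement of a small ball. Every compact connected manifold of dimension at least two carries pairs of metrics, bounded in $C^s$, whose spectral data are $\delta$-close and whose Gromov--Hausdorff distance is at least $\abs{\log\delta}^{-\mu}$, for any $\mu>s\geq3$. The metrics differ by an oscillating Gevrey perturbation placed in a shadow region of phase space.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected smooth manifold of dimension $n\geq2$, with or without boundary. For a smooth Riemannian metric $g$ on $M$, let $0=E_1(g)<E_2(g)\leq\dots$ be the eigenvalues of $-\Delta_g$, with the Neumann condition if $\del M\neq\emptyset$, and let $\psi_1,\psi_2,\dots$ be corresponding real orthonormal eigenfunctions. Gel'fand's inverse problem asks for the isometry class of $(M,g)$, given the $E_j$ and the restrictions of the $\psi_j$ to $\del M$ or to an open set. Errors in the manifold are measured by the Gromov--Hausdorff distance, written $d_{GH}(g_1,g_2)$, and errors in the data are measured as follows.

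\begin{definition}\label{def:close}
Let $\delta>0$ and let $g_1,g_2$ be metrics on $M$.

(a) Suppose that $g_1=g_2$ on $X\subset M$. The spectral data are \emph{$\delta$-close on $X$} if all eigenvalues below $\delta^{-1}$ of both metrics are covered by disjoint open intervals $I\subset(-\delta,\delta^{-1}+\delta)$ of length less than $\delta$ with the following properties. Each $I$ contains the same positive number of eigenvalues of $g_1$ and of $g_2$, this number is one if $0\in I$, and the vectors $\Psi^1_I,\Psi^2_I$ of corresponding eigenfunctions satisfy $\norm{O_I\Psi^1_I-\Psi^2_I}_{L^2(X)}\leq\delta$ for some orthogonal matrix $O_I$.

(b) Suppose that $g_1=g_2$ on $\del M\neq\emptyset$. The \emph{boundary spectral data are $\delta$-close} if the eigenfunctions can be chosen so that
\[
\big\lvert E_j(g_1)^{1/2}-E_j(g_2)^{1/2}\big\rvert<\delta\,,\qquad \norm{\psi^1_j-\psi^2_j}_{C^2(\del M)}<\delta\,,\qquad j\leq\delta^{-1}\,.
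\]
\end{definition}

For a ball $X$ on which the metrics agree, (a) is the notion of Bosi, Kurylev and Lassas \cite[Def.~3]{BKL}. Part (b) is that of Burago, Ivanov, Lassas and Lu \cite[Def.~1.1]{BILL}. We prove that with either notion the problem is exponentially unstable.

\begin{theorem}\label{thm:main}
Let $g$ be a smooth metric on $M$ and let $\OO\subset M$ be open and nonempty. There is a smooth metric $g_*$, equal to $g$ outside $\OO$, with the following property. Let $s\geq3$ be an integer, $\mu>s$, and $K$ a $C^s$-neighborhood of $g_*$ in the set of smooth metrics. For every sufficiently small $\delta>0$ the inequality
\begin{equation}\label{eq:main}
d_{GH}(g_1,g_2)\geq\abs{\log\delta}^{-\mu}
\end{equation}
is satisfied
\begin{itemize}
\item[(a)] by some $g_1,g_2\in K$ that equal $g$ outside $\OO$ and whose spectral data are $\delta$-close on $M\setminus\OO$;
\item[(b)] if $\del M\neq\emptyset$, by some $g_1,g_2\in K$ that coincide outside $\OO$, equal $g$ on $\del M$, and whose boundary spectral data are $\delta$-close.
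\end{itemize}
\end{theorem}

Thus any modulus of continuity $\omega$ for Gel'fand's problem on $K$ satisfies $\omega(\delta)\geq\abs{\log\delta}^{-\mu}$ for small $\delta$. The same is true in the time domain, even for exponentially long measurements. Let $H^1_+((0,T)\times\del M)$ consist of the $H^1$ functions vanishing at $t=0$. For such $f$ put $\Lambda_gf=u\vert_{(0,T)\times\del M}$, where $(\del_t^2-\Delta_g)u=0$, $\del_\nu u=f$, and $u$ has zero Cauchy data at $t=0$.

\begin{corollary}\label{cor:wave}
In the setting of Theorem~\ref{thm:main}(b), for every small $\delta>0$ there are $g_1,g_2\in K$, coinciding outside $\OO$ and on $\del M$, that satisfy \eqref{eq:main} and
\[
\norm{\Lambda_{g_1}-\Lambda_{g_2}}_{H^1_+((0,T)\times\del M)\to L^2((0,T)\times\del M)}\leq\delta\qquad\text{for all }T\leq\delta^{-1}\,.
\]
\end{corollary}

This norm is weaker than the one given by the order of $\Lambda_g$. For metrics the latter type of norm is too rigid: closeness of Dirichlet-to-Neumann maps in their natural norm forces lens data to agree exactly \cite{SUV}.

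The idea behind the proof is taken from Busch, Lassas, Oksanen and Salo \cite{BLOS}. They place a potential in the shadow of an obstacle, so that no ray from the measurement set meets it, and use Gevrey regularity to turn this into exponential instability. For data on the whole boundary, or on a closed manifold, there is no such shadow, since every point is reached by a minimizing geodesic. We use a shadow in phase space instead, as is done for ray transforms in \cite{KRS,BMO}. The metric $g_*$ contains a flat cylinder between two thin necks, so that geodesics coming from outside are almost parallel to its axis. On the cylinder we draw fine oblique stripes with a Gevrey amplitude. No geodesic from outside is tangent to them. The metrics $g_1$ and $g_2$ differ by a rotation of the stripes.

Spectral data raise two further difficulties. First, they include the eigenvalues of modes living in the shadow, and the number of these is a power of $\delta^{-1}$. This puts them beyond the entropy count of \cite{KRS} that is used in \cite{BLOS}. We show instead that angular momentum passes through the cylinder with an exponentially small loss. Second, a wave from outside can be Bragg-reflected by the stripes into the shadow and later be reflected back out. We incline the stripes so that these reflections, together with those at the necks, generate the symmetry group of an equilateral triangle. The wave then returns with the angular momentum it started with, see Figure~\ref{fig:orbit}.

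Uniqueness in Gel'fand's problem is due to Belishev and Kurylev \cite{BK}, see \cite{KrKL} for closed manifolds, and stability without a rate was proved in \cite{AKKLT}. The estimate $d_{GH}\leq C(\log\abs{\log\delta})^{-c}$ under a priori bounds on the geometry is proved in \cite{BKL} for closed manifolds and in \cite{BILL} for manifolds with boundary. On a small $K$ the bounds of \cite{BKL} hold uniformly if $s=5$. Those of \cite{BILL} hold uniformly if $s=7$ and $(M,g)$ is, for instance, a Euclidean ball. By Theorem~\ref{thm:main}, these two estimates cannot be improved to H\"older estimates, nor to logarithmic ones with exponent larger than $5$ and $7$ respectively. We do not decide whether their second logarithm can be removed.

Such a lower bound has been expected, but we know of no earlier proof. H\"older stability from hyperbolic data holds near generic simple metrics \cite{SU}, and for conformal factors when the trapping is hyperbolic and there are no conjugate points \cite{AG}. That it should fail in general is suggested in the introductions of \cite{AG,BILL}. In \cite{BKL} Mandache's example \cite{Man} is quoted for the necessity of one logarithm. That example, however, concerns potentials in a Euclidean ball at a single frequency, and for such potentials the spectral problem is H\"older stable \cite{AS}. The closest result is that of \cite{BLOS}, which concerns a potential, partial data and a fixed finite time.

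Several other ideas are borrowed. Moving a trapped piece of a manifold by a symmetry is the principle of the Penrose--Lifshits mushrooms, see \cite{FK}. The elimination of nonresonant momenta in Lemma~\ref{lem:mid} is a Schur complement argument familiar from periodic operators, see \cite{Par}. Lemma~\ref{lem:high} adapts Neishtadt's exponentially accurate averaging \cite{Nei}, and Appendix~\ref{app:split} uses rank one averaging in the spirit of \cite{Min}.

\section{The Proof}

After shrinking $\OO$ we may assume that it is a coordinate ball with closure in the interior of $M$. Let $\TT=\RR/2\pi\ZZ$. Since $\TT^{n-1}$ embeds in $\RR^n$ as a two-sided hypersurface, $\OO$ contains a copy $Z$ of $[-7,7]\times\TT\times\TT^{n-2}$, with coordinates $(r,\theta,z)$. Let $\alpha=1/100$ and let $\rho\colon[-7,7]\to[\alpha^2,1]$ be smooth, with $\rho=1$ for $\abs r\leq4$ and $\rho=\alpha^2$ for $\abs r\geq5$. Fix $o\in\OO\setminus Z$ and coordinates $y$ centered at $o$. We take for $g_*$ any smooth metric that equals $g$ outside $\OO$ and satisfies
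\begin{equation}\label{eq:gstar}
\begin{aligned}
g_*&=\rho(r)(dr^2+d\theta^2)+\abs{dz}^2&&\text{on }Z\,,\\
g_*&=\exp\Big(2\sum\nolimits_{j=1}^n jy_j^4\Big)\abs{dy}^2&&\text{near }o\,.
\end{aligned}
\end{equation}
The second condition only serves to exclude Killing fields.

Fix $1<\sigma_0<\sigma<\sigma_1<\mu/s$. A compactly supported function $f$ on $\RR$ belongs to the Gevrey class $G^\sigma$ if $\abs{f^{(j)}}\leq C^{j+1}j^{\sigma j}$ for all $j$. Such cutoff functions exist, and they satisfy $\abs{\hat f(\zeta)}\leq Ce^{-c\abs\zeta^{1/\sigma}}$, see \cite[Ch.~1]{Rod}. Choose $0\leq a\in G^{\sigma_0}$, supported in $(-1,1)$, with $a(0)>0$. Then
\begin{equation}\label{eq:a}
a(r)=\int\hat a(\zeta)e^{i\zeta r}\,d\zeta\,,\qquad\int\abs{\hat a(\zeta)}e^{\abs\zeta^{1/\sigma}}d\zeta<\infty\,.
\end{equation}
Write $x=(r,\theta)$ and $\eta=(1/\sqrt3,1)$. For a large integer $N$ and $\phi\in[0,2\pi]$ put
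\[
\eps=N^{-s}\,,\qquad q(x)=a(r)\cos(N\eta\cdot x-\phi)\,,\qquad g_{N,\phi}=g_*+\eps q\,(dr^2+d\theta^2)\,,
\]
where the perturbation is extended by zero outside $Z$. We may assume that $K$ is a ball about $g_*$ whose elements lie between $g_*/2$ and $2g_*$. Replacing $a$ by a small multiple, we arrange that every $g_{N,\phi}$ lies in the ball of half the radius. Constants $c,C>0$ never depend on $N,\phi,\delta$, or on the parameters $E,\lambda,m$ below.

Our first two lemmas are geometric. One describes the momenta that are coupled by the stripes, and the other shows that rotating the stripes changes the manifold.

\begin{lemma}\label{lem:orbit}
There is $\beta\in(0,1/8)$ with the following property. For $\lambda\geq0$ let $L=\max\{\lambda,N\}$ and
\[
S=\big\{p=(\xi,m)\in\RR\times\ZZ\colon\big\lvert\abs p-\lambda\big\rvert\leq\beta N\big\}\,.
\]
Call two integers $m\neq m'$ adjacent if there are $p=(\xi,m)$ and $p'=(\xi',m')$ in $S$ with
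\begin{equation}\label{eq:adj}
p'=p+kN\eta+(\zeta,0)\,,\qquad k\in\ZZ\,,\quad\abs\zeta\leq\beta N\,.
\end{equation}
If $\abs{m_1}\leq2\alpha L$, then the connected component $\mathcal C$ of $m_1$ has at most three elements, and $\abs m>2\alpha L$ for every $m\in\mathcal C\setminus\{m_1\}$.
\end{lemma}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (-0.3,-2.2) rectangle (0.3,2.2);
\draw[thick] (0,0) circle (2);
\draw[->] (-2.5,0)--(2.6,0) node[right] {$m$};
\draw[dashed] (300:2.5)--(120:2.5) node[left] {$\eta^\perp$};
\draw (85:2)--(155:2);
\draw (275:2)--(325:2);
\draw (205:2)--(35:2);
\foreach \t in {35,85,155} \draw[dotted,thick] (\t:2)--(-\t:2);
\foreach \t in {35,85,155,205,275,325} \fill (\t:2) circle (2pt);
\end{tikzpicture}
\caption{The circle $\abs p=\lambda$. Solid chords are reflections by the stripes, and dotted chords preserve $m$. Only momenta in the gray strip can pass through the necks. The six points give three values of $m$, exactly one of which lies in the strip.}
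\label{fig:orbit}
\end{figure}

\begin{proof}
Adjacent integers differ by a nonzero multiple of $N$ and have modulus at most $\lambda+\beta N$, so there are none if $\lambda\leq N/4$. Let $\lambda>N/4$, so that $L\leq4\lambda$. The constants in this proof are absolute.

Let $P(t)=4t^3-3t$, so that $P(\cos\vartheta)=\cos3\vartheta$. We claim that for small $\beta$,
\begin{equation}\label{eq:cubic}
m,m'\text{ adjacent},\ \abs{P(m/\lambda)}\leq\tfrac12\quad\Longrightarrow\quad\abs{P(m'/\lambda)-P(m/\lambda)}\leq C_1\beta N/\lambda\,.
\end{equation}
Take $p,p'$ as in \eqref{eq:adj} and write $p=\abs p(\sin\vartheta,\cos\vartheta)$. Then $\abs{\cos\vartheta-m/\lambda}\leq\beta N/\lambda\leq4\beta$, whence $\abs{\cos3\vartheta}\leq3/4$ for small $\beta$. The line $\eta^\perp$ is given by $\vartheta\in2\pi/3+\pi\ZZ$, where $\abs{\cos3\vartheta}=1$. Therefore $\abs{\eta\cdot p}\geq c\lambda$. The lengths of $p$ and $p''=p+kN\eta$ differ by at most $3\beta N$, so
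\[
\abs kN\cdot\big\lvert2\eta\cdot p+kN\abs\eta^2\big\rvert=\big\lvert\abs{p''}^2-\abs p^2\big\rvert\leq C\beta N\lambda\,.
\]
As $k\neq0$, the second factor on the left is $O(\beta\lambda)$, which for small $\beta$ forces $\abs kN\geq c\lambda$. Inserting this in the same inequality, we find that the second factor is $O(\beta N)$. It equals $\abs\eta\abs{p''-p^*}$, where $p^*=p-2\abs\eta^{-2}(\eta\cdot p)\eta$ is the mirror image of $p$ in $\eta^\perp$. Hence $m'/\lambda=\cos(4\pi/3-\vartheta)+O(\beta N/\lambda)$. Since $P(\cos(4\pi/3-\vartheta))=\cos3\vartheta$, this proves \eqref{eq:cubic}.

Require also $C_1\beta\leq1/48$. We have $\abs{m_1/\lambda}\leq8\alpha$, so $\abs{P(m_1/\lambda)}\leq1/4$. By \eqref{eq:cubic}, every $m$ within three steps of $m_1$ satisfies
\[
\abs{P(m/\lambda)-P(m_1/\lambda)}\leq3C_1\beta N/\lambda\leq1/4\,.
\]
The set $\{\abs P\leq1/2\}$ consists of the three intervals $[\cos100^\circ,\cos80^\circ]$ and $\pm[\cos40^\circ,\cos20^\circ]$, on which $\abs{P'}\geq2$. No two of the numbers $m/\lambda$ in question lie in the same interval, for otherwise $2N/\lambda\leq6C_1\beta N/\lambda$. So at most three integers lie within three steps of $m_1$, and they must then exhaust $\mathcal C$. Those different from $m_1$ correspond to the outer intervals and satisfy $\abs m>3\lambda/4>2\alpha L$.
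\end{proof}

The distortion of a map $F\colon(M,d)\to(M,d')$, continuous or not, is the supremum of $\abs{d'(Fy,Fy')-d(y,y')}$.

\begin{lemma}\label{lem:GH}
For every large $N$ there are $\phi_1,\phi_2$ with $d_{GH}(g_{N,\phi_1},g_{N,\phi_2})\geq c\eps$.
\end{lemma}

\begin{proof}
Suppose instead that along a sequence of $N$ all these distances are $o(\eps)$, uniformly in the phases. Let $d$ and $d_\phi$ be the distance functions of $g_*$ and $g_{N,\phi}$, so that $\abs{d_\phi-d}\leq C\eps$. For each $\phi$, an almost optimal correspondence gives maps $F_\phi\colon(M,d_0)\to(M,d_\phi)$ and $F'_\phi\colon(M,d_\phi)\to(M,d_0)$ of distortion $o(\eps)$ with $\sup_yd(F_\phi F'_\phi y,y)=o(\eps)$.

Let $t_0$ be the constant of Lemma~\ref{lem:rigid} in the appendix. Partition $M$ into $Q$ sets of $d$-diameter at most $t_0/4$, mark a point in each, and fix $Q^Q+1$ distinct phases in $[0,2\pi)$. For two of them, $\phi_1\neq\phi_2$, the maps $F_{\phi_1}$ and $F_{\phi_2}$ send each marked point into the same set. These two maps are then uniformly $(3t_0/4+O(\eps))$-close. Hence $F=F_{\phi_2}F'_{\phi_1}$ moves points by at most $t_0$. Its distortion is $o(\eps)$ from $d_{\phi_1}$ to $d_{\phi_2}$, and $O(\eps)$ with respect to $d$. By Lemma~\ref{lem:rigid}, it moves the points of $Z$ by $O(\eps)$.

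In the plane $z=0$ take the square with center $(r,\theta)=(0,\phi_1/N)$ whose diagonals have length one and are parallel and perpendicular to $\eta$. Let $\Gamma$ be a side or a diagonal, and let $y,y'$ lie within $O(\eps)$ of its endpoints. For $\abs r\leq4$ the Christoffel symbols of $g_{N,\phi}$ are $O(\eps N)$. So a minimizing geodesic from $y$ to $y'$ is $O(\eps N)$-close to $\Gamma$ in $C^1$, and so is the straight segment. Since $\abs{\nabla q}\leq CN$, the $g_{N,\phi}$-length of either curve is its Euclidean length plus $\frac\eps2\int_\Gamma q+O(\eps^2N^2)$. As $s\geq3$, it follows that
\[
d_\phi(y,y')=\abs{y-y'}+\frac\eps2\int_\Gamma q+o(\eps)\,.
\]
On the diagonal $\Gamma_0$ perpendicular to $\eta$ we have $q=a\cos(\phi_1-\phi)$. On the other five segments $q$ oscillates and $\int_\Gamma q=O(1/N)$.

For a quadrilateral, consider the sum of the four sides minus $\sqrt2$ times the sum of the two diagonals. For Euclidean distances this quantity vanishes at a square, and so does its gradient with respect to the vertices. Computed with $d_\phi$, for vertices within $O(\eps)$ of ours, it therefore equals
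\[
-\frac\eps{\sqrt2}\cos(\phi_1-\phi)\int_{\Gamma_0}a+o(\eps)\,.
\]
Apply this to the vertices with $\phi=\phi_1$, and to their images under $F$ with $\phi=\phi_2$. The results differ by at least $c\eps$, because the phases come from a fixed finite set. This contradicts the distortion of $F$ being $o(\eps)$.
\end{proof}

We turn to the Helmholtz equation on $Y=(-7,7)\times\TT$, with the measure $dr\,d\theta/2\pi$ and $\Delta=\del_r^2+\del_\theta^2$. Up to and including Proposition~\ref{prop:flux}, let
\[
E\in\mathbb C\,,\quad\abs{\im E}\leq1\,,\qquad\lambda=\max\{\re E,0\}^{1/2}\,,\qquad L=\max\{\lambda,N\}\,,
\]
and let $u,v$ in the unit ball of $L^2(Y)$ solve
\begin{equation}\label{eq:helm}
\Delta u+E(\rho+\eps q)u=0\,,\qquad\Delta v+\bar E(\rho+\eps q)v=0\,.
\end{equation}
No boundary conditions are imposed. Write $u=\sum u_m(r)e^{im\theta}$ and likewise for $v$. Let $B_m$ be the projection onto the $m$-th mode, and let $V$ be multiplication by $E\eps q$. By \eqref{eq:helm},
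\begin{equation}\label{eq:flux}
\Phi_m:=\langle[V,B_m]u,v\rangle=\big[u_m'\bar v_m-u_m\bar v_m'\big]_{-r}^{r}\,,\qquad1\leq r<7\,.
\end{equation}
Our goal is to show that every $\Phi_m$ is exponentially small.

We will use the following elementary fact. If $w''=\kappa^2w$ on $(r-1,r+1)$ and $\re\kappa\geq0$, then
\begin{equation}\label{eq:ode}
\abs{w(r)}+(1+\abs\kappa)^{-1}\abs{w'(r)}\leq Ce^{-\re\kappa/2}\norm w_{L^2(r-1,r+1)}\,.
\end{equation}
To see this, compute the norms of the even and odd parts of $w(r+t)$, which are $w(r)\cosh\kappa t$ and $w'(r)\kappa^{-1}\sinh\kappa t$.

\begin{lemma}\label{lem:neck}
If $\abs m>2\alpha L$ or $\re E\leq-N^2$, then $\abs{\Phi_m}\leq CLe^{-c(\abs m+N)}$.
\end{lemma}

\begin{proof}
For $\abs r>5$, both $u_m$ and $\bar v_m$ solve $w''=\kappa^2w$ with $\kappa^2=m^2-\alpha^2E$. Under either assumption $(\re\kappa)^2\geq\re(\kappa^2)\geq c(\abs m+N)^2$. Moreover $\abs\kappa^2=2(\re\kappa)^2-\re(\kappa^2)\leq2(\re\kappa)^2$. Now use \eqref{eq:flux} with $r=6$ and \eqref{eq:ode}.
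\end{proof}

The remaining modes can pass through the necks. At moderate energies they are governed by Lemma~\ref{lem:orbit}.

\begin{lemma}\label{lem:mid}
If $-N^2\leq\re E\leq N^4$ and $\abs{m_1}\leq2\alpha L$, then $\abs{\Phi_{m_1}}\leq CL^2e^{-cN^{1/\sigma}}$.
\end{lemma}

\begin{proof}
Here $\abs E\leq2L^2$ and $L\leq N^2$. Let $\beta,S,\mathcal C$ be as in Lemma~\ref{lem:orbit}. On $L^2(\RR\times\TT)$ let $\Pi$ and $R$ be the Fourier multipliers with symbols $1_S(p)$ and $(1-1_S(p))/(\abs p^2-E)$. For $p=(\xi,m)\notin S$ we have $\abs p+\lambda\geq\beta N$, so that with $L_m=\abs m+2L$,
\begin{equation}\label{eq:off}
\big\lvert\abs p^2-E\big\rvert\geq\big\lvert\abs p^2-\lambda^2\big\rvert\geq\beta N(\abs p+\lambda)\geq cNL_m\,.
\end{equation}
In particular $\abs E\eps\norm R\leq CN^{-2}$. Thus $\mathcal T=\sum_{j\geq0}V(RV)^j$ converges and $\norm{\mathcal T}\leq CL^2$.

Take $\chi\in G^\sigma$ supported in $(-3,3)$ and equal to $1$ on $[-2,2]$. Then
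\[
(-\Delta-E-V)\chi u=f:=-\chi''u-2\chi'\del_ru\,.
\]
We first show that
\begin{equation}\label{eq:Rf}
\norm{Rf}\leq Ce^{-cN^{1/\sigma}}\,.
\end{equation}
Let $\kappa^2=m^2-E$, so that $\abs\kappa\leq L_m$. For $1<\abs r<4$ the column vector $U=(u_m,u_m'/L_m)^t$ satisfies $U''=\kappa^2U$ and $U'=L_mAU$, with a constant matrix $A$ of norm at most one. By \eqref{eq:ode}, $\abs U\leq C\norm{u_m}_{L^2}$ on the support of $\chi'$. For any row vector $h(r)$ supported there,
\[
(\del_r^2-\kappa^2)(hU)=(h''+2L_mh'A)U\,.
\]
Apply this $j$ times to $f_m=(-\chi'',-2L_m\chi')U$, where $1\leq j^\sigma\leq N$. Since $\abs{\chi^{(i)}}\leq(Cj^\sigma)^i$ for $1\leq i\leq2j+2$, we obtain
\[
\norm{(\del_r^2-\kappa^2)^jf_m}_{L^2}\leq CNL_m(Cj^\sigma L_m)^j\norm{u_m}_{L^2}\,.
\]
The symbol of $\del_r^2-\kappa^2$ is $E-\abs p^2$, so \eqref{eq:off} yields $\norm{(Rf)_m}\leq C(Cj^\sigma/N)^j\norm{u_m}$. Taking for $j$ the integer part of a small multiple of $N^{1/\sigma}$ and summing over $m$ gives \eqref{eq:Rf}.

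Put $\tilde u=\Pi\chi u+Rf$. Then $\chi u=\tilde u+RV\chi u$, and consequently $V\chi u=\mathcal T\tilde u$. In the same way $\chi v=\tilde v+R^*V^*\chi v$ and $V^*\chi v=\mathcal T^*\tilde v$, where $\tilde v-\Pi\chi v$ obeys the bound \eqref{eq:Rf}. Let $B=\sum_{m\in\mathcal C}B_m$. As $B$ commutes with $R$,
\begin{align*}
\sum_{m\in\mathcal C}\Phi_m&=\langle B(\tilde u+RV\chi u),V^*\chi v\rangle-\langle BV\chi u,\tilde v+R^*V^*\chi v\rangle\\
&=\langle[\mathcal T,B]\tilde u,\tilde v\rangle=\langle\Pi[\mathcal T,B]\Pi\chi u,\chi v\rangle+O\big(L^2e^{-cN^{1/\sigma}}\big)\,.
\end{align*}

Insert $V=\frac{E\eps}2\sum_\pm e^{\mp i\phi}\int\hat a(\zeta)e^{i(\zeta r\pm N\eta\cdot x)}d\zeta$ into each term $V(RV)^j$. This writes $\mathcal T$ as an absolutely convergent superposition of operators $G$. Each $G$ multiplies the Fourier transform by a bounded function and translates it by $kN\eta+(\zeta_0+\dots+\zeta_j,0)$ for some $k\in\ZZ$. If $\abs{\zeta_0+\dots+\zeta_j}\leq\beta N$, then $\Pi[G,B]\Pi=0$, because $\mathcal C$ is a connected component for the relation \eqref{eq:adj}. By \eqref{eq:a} and the subadditivity of $\abs\zeta^{1/\sigma}$, the other $G$ contribute an operator of norm at most
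\[
e^{-(\beta N)^{1/\sigma}}\sum_{j\geq0}(C\abs E\eps)^{j+1}\norm R^j\leq CL^2e^{-(\beta N)^{1/\sigma}}\,.
\]
So $\sum_{m\in\mathcal C}\Phi_m$ satisfies the asserted bound. By Lemmas~\ref{lem:orbit} and~\ref{lem:neck}, so do its at most two terms with $m\neq m_1$.
\end{proof}

At high energies the series $\mathcal T$ need not converge. There we construct waves that cross the stripes almost without scattering.

\begin{lemma}\label{lem:high}
If $\re E\geq N^4$ and $\abs m\leq2\alpha L$, then $\abs{\Phi_m}\leq CL^2e^{-cN^{1/\sigma}}$.
\end{lemma}

\begin{proof}
Here $L=\lambda\geq N^2$. Let $\xi=(E-m^2)^{1/2}$ and $p=(p_1,p_2)=(\pm\xi,m)/\lambda$. Dot products are bilinear. We have $\abs p\leq2$, $\abs{\im p}\leq C\lambda^{-2}$ and
\begin{equation}\label{eq:trans}
\abs{p_1}\geq1/2\,,\qquad\abs{p\cdot\eta}\geq1/2\,.
\end{equation}
The second inequality expresses that the direction of the stripes lies in the shadow.

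Let $h(r,t)$ be a smooth function on $\RR\times\TT$ supported in $\abs r\leq1$. Denote by $\langle h\rangle$ its mean in $t$, and by $Ih$ the $t$-antiderivative of $h-\langle h\rangle$ with mean zero. Put
\begin{gather*}
\Theta_h(x)=\int_{-1}^r\langle h\rangle\,dr'+N^{-1}(Ih)(r,N\eta\cdot x-\phi)\,,\\
Gh=\big(\langle h\rangle+N^{-1}\del_rIh,\,0\big)+(h-\langle h\rangle)\eta\,,\qquad Hh=\del_r(Gh)_1+N\del_t(\eta\cdot Gh)\,.
\end{gather*}
Then $\nabla\Theta_h=Gh$ and $\Delta\Theta_h=Hh$, evaluated at $t=N\eta\cdot x-\phi$. Consequently $w=\exp(i\lambda(p\cdot x+\Theta_h))$ satisfies
\begin{equation}\label{eq:wkb}
\Delta w+E(1+\eps q)w=\lambda^2(\mathcal F(h)-\mathcal Lh)\,w\,,
\end{equation}
where
\begin{align*}
\mathcal Lh&=2p_1\langle h\rangle+2(p\cdot\eta)(h-\langle h\rangle)\,,\\
\mathcal F(h)&=\lambda^{-2}E\eps\,a(r)\cos t-2p_1N^{-1}\del_rIh-Gh\cdot Gh+i\lambda^{-1}Hh\,.
\end{align*}

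For $1\leq\tau\leq2$ consider the Gevrey norms
\[
\norm h_\tau=\sum_\gamma\tau^{\abs\gamma}(\abs\gamma!)^{-\sigma}\sup\abs{\del^\gamma_{r,t}h}\,.
\]
They are submultiplicative by the Leibniz rule, and $a(r)\cos t$ has finite norm since $\sigma_0<\sigma$. The operators $\langle\cdot\rangle$, $I$, $\mathcal L$ and, by \eqref{eq:trans}, $\mathcal L^{-1}$ are uniformly bounded in them. Since $(l+1)^\sigma e^{-ld/2}\leq Cd^{-\sigma}$ for $l\geq0$ and $0<d\leq1$, first derivatives satisfy $\norm{\del h}_{\tau-d}\leq Cd^{-\sigma}\norm h_\tau$ whenever $\tau-d\geq1$. Take $k=\lfloor c_1N^{1/\sigma}\rfloor$ with $0<c_1\leq1$, and $d=1/(2k)$. With constants independent of $c_1$, we get
\[
\norm{N^{-1}\del_rIh}_{\tau-d}\leq Cc_1\norm h_\tau\,,\quad\norm{Gh}_{\tau-d}\leq C\norm h_\tau\,,\quad\norm{Hh}_{\tau-2d}\leq Cc_1N^2\norm h_\tau\,.
\]
As $\lambda\geq N^2$, it follows that
\[
\norm{\mathcal L^{-1}(\mathcal F(h)-\mathcal F(h'))}_{\tau-1/k}\leq C\big(c_1+\norm h_\tau+\norm{h'}_\tau\big)\norm{h-h'}_\tau\,.
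\]
Let $h_0=0$, $h_{j+1}=\mathcal L^{-1}\mathcal F(h_j)$ and $\tau_j=2-j/k$. All $h_j$ are supported in $\abs r\leq1$, and $\norm{h_1}_{\tau_0}\leq C_2\eps$. If $c_1$ is small and $N$ is large, induction gives
\[
\norm{h_{j+1}-h_j}_{\tau_j}\leq2^{-j}C_2\eps\,,\qquad\norm{h_{j+1}}_{\tau_j}\leq2C_2\eps\,,\qquad0\leq j\leq k\,.
\]

We also need to control imaginary parts. The operators $G$ and $I$ are real, so that $\im(Gh\cdot Gh)=2G(\re h)\cdot G(\im h)$, while $p$ and $\lambda^{-2}E$ are real up to $O(\lambda^{-2})$. The same estimates therefore give $\norm{\im h_1}_{\tau_0}\leq C\eps\lambda^{-2}$ and
\[
\norm{\im h_{j+1}}_{\tau_j}\leq\tfrac12\norm{\im h_j}_{\tau_{j-1}}+C\eps N^2/\lambda\,,\qquad1\leq j\leq k\,.
\]
Hence $\abs{\im h_k}\leq C/\lambda$.

Let $w_\pm$ be the functions $w$ obtained from $h=h_k$ for the two signs in $p$, and put $\varkappa=\lambda^22^{-k}$. For $\abs r\leq2$ we have $c\leq\abs{w_\pm}\leq C$. There the right side of \eqref{eq:wkb} is $O(\varkappa)$, because $\mathcal F(h_k)-\mathcal Lh_k=\mathcal L(h_{k+1}-h_k)$. Moreover $w_\pm$ equals $e^{i(m\theta\pm\xi r)}$ for $r\leq-1$, and a constant multiple of it for $r\geq1$. Let $\tilde w_\pm$ be the corresponding functions for $\bar E$, and define
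\[
W_r(f_1,f_2)=\frac1{2\pi}\int_\TT(\del_rf_1\,\bar f_2-f_1\,\del_r\bar f_2)(r,\theta)\,d\theta\,.
\]
By Green's formula,
\begin{equation}\label{eq:green}
W_2(f_1,f_2)-W_{-2}(f_1,f_2)=O(\varkappa)\,,\qquad f_1\in\{u,w_\pm\}\,,\ f_2\in\{v,\tilde w_\pm\}\,.
\end{equation}

By \eqref{eq:ode}, the numbers $u_m,v_m,u_m'/\lambda,v_m'/\lambda$ are bounded at $r=\pm2$. So some combination $w$ of $w_+$ and $w_-$ with bounded coefficients has the same Cauchy data as $u_me^{im\theta}$ at $r=-2$. Let $b(r)$ be the $m$-th Fourier coefficient of $u-w$. Since $W_{-2}(u-w,\tilde w_\pm)=0$, we infer from \eqref{eq:green} that $b'(2)\pm i\xi b(2)=O(\varkappa)$ for both signs. That is, $\abs{b'(2)}+\lambda\abs{b(2)}\leq C\varkappa$. Now \eqref{eq:flux} and \eqref{eq:green} give
\[
\Phi_m=W_2(w,v)-W_{-2}(w,v)+(b'\bar v_m-b\bar v_m')(2)=O(\varkappa)\,.\qedhere
\]
\end{proof}

Together, the three lemmas say that the stripes absorb almost no angular momentum.

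\begin{proposition}\label{prop:flux}
For $\abs{\im E}\leq1$ and solutions $u,v$ of \eqref{eq:helm} in the unit ball of $L^2(Y)$,
\[
\Big\lvert E\eps\int_Y(\del_\theta q)\,u\bar v\Big\rvert\leq C(1+\lambda)^4e^{-cN^{1/\sigma}}\,.
\]
\end{proposition}

\begin{proof}
As $\sum mB_m=-i\del_\theta$, the left side equals $\abs{\sum_mm\Phi_m}$. By Lemmas~\ref{lem:neck}--\ref{lem:high} this is at most $CL^4e^{-cN^{1/\sigma}}$. Powers of $N$ are absorbed by decreasing $c$.
\end{proof}

We return to $M$. For a metric $g'$ define the form
\[
\mathfrak a_E(u,v)=\int_M\big(g'(\nabla u,\nabla\bar v)-Eu\bar v\big)\,d\mathrm{vol}_{g'}\,.
\]
We recall two standard facts. If $g_*/2\leq g'\leq2g_*$, then $cj^{2/n}\leq E_j(g')\leq Cj^{2/n}$ for $j\geq2$, by the min-max principle and Weyl's law. If $g'$ depends analytically on a parameter $t$ in a compact interval, then $E_j$ is Lipschitz in $t$, and for all but finitely many $t$,
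\begin{equation}\label{eq:kato}
\del_tE_j=(\del_t\mathfrak a_E)(\psi,\psi)\big\vert_{E=E_j}
\end{equation}
for every normalized eigenfunction $\psi$ with eigenvalue $E_j$. This follows from the existence of analytic branches of eigenvalues and eigenfunctions \cite[Ch.~VII]{Kato}, the exceptional $t$ being those where distinct branches cross.

From now on
\begin{equation}\label{eq:N}
N=\lceil\abs{\log\delta}^{\sigma_1}\rceil\,,\qquad\text{so that}\qquad e^{-cN^{1/\sigma}}=O(\delta^\infty)\,.
\end{equation}
Here $O(\delta^\infty)$ means $O(\delta^l)$ for every $l$.

\begin{proposition}\label{prop:spec}
Let $g_\phi$, $\phi\in[0,2\pi]$, be smooth metrics between $g_*/2$ and $2g_*$ that equal $g_{N,\phi}$ on $Z$ and are independent of $\phi$ outside $Z$. For fixed $A>0$ and small $\delta$ the following holds, uniformly in the family and in $\phi_1,\phi_2$.
\begin{itemize}
\item[(i)] $E_j(g_{\phi_1})-E_j(g_{\phi_2})=O(\delta^\infty)$ for $j\leq\delta^{-A}$.
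\item[(ii)] Let $I\subset(-1,\delta^{-A})$ be an interval whose endpoints have distance at least $\delta^A$ from the spectrum of $g_{\phi_1}$. Then $I$ contains equally many eigenvalues of $g_{\phi_1}$ and $g_{\phi_2}$, and $\norm{O_I\Psi_I^1-\Psi_I^2}_{L^2(M\setminus Z)}=O(\delta^\infty)$ for some orthogonal matrix $O_I$.
\end{itemize}
\end{proposition}

\begin{proof}
On $Z$ the volume density is $\rho+\eps q$, and $\del_\phi q=-N^{-1}\del_\theta q$. Hence
\[
(\del_\phi\mathfrak a_E)(u,v)=\frac\eps N\int_Z(\del_\theta q)\,(Eu\bar v-\nabla_zu\cdot\nabla_z\bar v)\,dr\,d\theta\,dz\,.
\]
Suppose that $\abs{\im E}\leq1$ and that $(\Delta_{g_\phi}+E)u=0=(\Delta_{g_\phi}+\bar E)v$ in the interior of $Z$. The Fourier coefficients of $u$ and $v$ in $z$, at the frequency $\ell\in\ZZ^{n-2}$, solve \eqref{eq:helm} with $E-\abs\ell^2$ in place of $E$. Applying Proposition~\ref{prop:flux} for each $\ell$ and then the Cauchy--Schwarz inequality, we find
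\begin{equation}\label{eq:small}
\abs{(\del_\phi\mathfrak a_E)(u,v)}\leq C(1+\abs E)^2e^{-cN^{1/\sigma}}\norm u_{L^2}\norm v_{L^2}\,.
\end{equation}
With \eqref{eq:kato} and \eqref{eq:N} this proves (i).

By (i), applied with a larger $A$, the boundary of the rectangle $I+i(-1,1)$ has distance at least $\delta^A/2$ from the spectrum of every $g_\phi$. In particular the number of eigenvalues in $I$ is independent of $\phi$. For $E$ on this contour and $f_1,f_2\in L^2(M\setminus Z)$, let $u=(-\Delta_{g_\phi}-E)^{-1}f_1$ and $v=(-\Delta_{g_\phi}-\bar E)^{-1}f_2$. In the identity $\mathfrak a_E(u,\cdot)=\langle f_1,\cdot\rangle$ the right side is independent of $\phi$. Differentiating it and testing with $v$ gives
\[
\del_\phi\langle u,f_2\rangle=-(\del_\phi\mathfrak a_E)(u,v)\,,
\]
which is $O(\delta^\infty)\norm{f_1}\norm{f_2}$ by \eqref{eq:small}. Let $P_i$ be the compression to $L^2(M\setminus Z)$ of the spectral projection of $g_{\phi_i}$ for $I$. Integration in $\phi$ and over the contour shows that $P_1-P_2$ is $O(\delta^\infty)$ in operator norm. The ranks are bounded by a power of $\delta^{-1}$, so the same holds in the trace norm $\norm\cdot_1$.

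Regard $\Psi_I^i$ as the operator $\Psi_i$ that maps a real coefficient vector to the corresponding combination of eigenfunctions, restricted to $M\setminus Z$. Then $P_i=\Psi_i\Psi_i^*$, and by polar decomposition $\norm{\Psi_1^*\Psi_2}_1=\norm{P_1^{1/2}P_2^{1/2}}_1\geq\tr P_1^{1/2}P_2^{1/2}$. Minimizing over orthogonal matrices $O$, we get
\begin{align*}
\min_O\norm{\Psi_1O-\Psi_2}_{HS}^2&=\tr P_1+\tr P_2-2\norm{\Psi_1^*\Psi_2}_1\\
&\leq\norm{P_1^{1/2}-P_2^{1/2}}_{HS}^2\leq\norm{P_1-P_2}_1\,.
\end{align*}
The last step is the Powers--St{\o}rmer inequality for nonnegative operators \cite[Lem.~4.1]{PS}. This proves (ii).
\end{proof}

Definition~\ref{def:close}(b) compares individual eigenfunctions, which are sensitive to nearly multiple eigenvalues. These are separated in Lemma~\ref{lem:split} of the appendix. With that lemma we can finish the argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
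Let $N$ be given by \eqref{eq:N} and $\phi_1,\phi_2$ by Lemma~\ref{lem:GH}. Then
\[
d_{GH}(g_{N,\phi_1},g_{N,\phi_2})\geq c\abs{\log\delta}^{-s\sigma_1}\geq2\abs{\log\delta}^{-\mu}
\]
for small $\delta$, because $s\sigma_1<\mu$.

For (a) take $g_i=g_{N,\phi_i}$. As intervals $I$ take those components of the open $\delta^{n+2}$-neighborhood of the spectrum of $g_1$ that meet $[0,\delta^{-1}]$. There are $O(\delta^{-n/2})$ eigenvalues below $2\delta^{-1}$, so each $I$ has length less than $\delta$. The one containing $0$ contains no other eigenvalue, since $E_2\geq c$. The remaining requirements of Definition~\ref{def:close}(a) follow from Proposition~\ref{prop:spec} with $A=n+2$.

For (b) take $g_i=g_{N,\phi_i}+\mathsf k$, with $\mathsf k$ and $A$ from Lemma~\ref{lem:split}. These metrics lie in $K$, and adding $\mathsf k$ changes distances by $O(\delta)$, so \eqref{eq:main} holds. Proposition~\ref{prop:spec} applies to the family $g_{N,\phi}+\mathsf k$, and its part (i) gives the required closeness of the eigenvalues. Fix any two eigenbases and let $j\leq\delta^{-1}$.

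Suppose that the first alternative of Lemma~\ref{lem:split} holds for one of the two metrics. Apply part (ii), with $A+2$ in place of $A$, to the interval of length $\delta^A$ centered at its $j$-th eigenvalue. By part (i), the one eigenvalue of the other metric in this interval also has index $j$. After changing the sign of $\psi_j^2$ if necessary, $\psi_j^1-\psi_j^2$ is $O(\delta^\infty)$ in $L^2(M\setminus Z)$. By interpolation with \eqref{eq:reg} it is $O(\delta^\infty)$ in $C^2(\del M)$. Otherwise the second alternative holds for both metrics, and $\norm{\psi_j^1-\psi_j^2}_{C^2(\del M)}\leq2\delta^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wave}]
Expanding the wave in eigenfunctions and integrating by parts in time gives $\Lambda_gf(t)=\int_0^t\mathcal K_g(t-t')\del_tf(t')\,dt'$, where
\[
\mathcal K_g(t)h=\sum_j\frac{1-\cos(t\sqrt{E_j})}{E_j}\,\langle h,\psi_j\rangle_{L^2(\del M)}\,\psi_j\vert_{\del M}\,.
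\]
The trace theorem for $H^{3/4}(M)$ gives $\sum_j(1+E_j)^{-3/4}\abs{\langle h,\psi_j\rangle}^2\leq C\norm h^2_{L^2(\del M)}$, uniformly on $K$. So the terms with $j>J$ contribute an operator on $L^2(\del M)$ of norm at most $CJ^{-1/(2n)}$, and $\norm{\psi_j}^2_{L^2(\del M)}\leq CJ$ for $j\leq J$. For $t\leq\delta^{-1}$ the scalar factor and its derivative with respect to $\sqrt{E_j}$ are at most $\delta^{-3}$ in modulus. If the boundary spectral data of $g_1,g_2$ are $\delta'$-close with $\delta'\leq1/J$, then
\[
\norm{\Lambda_{g_1}-\Lambda_{g_2}}\leq C\delta^{-1}\big(J^{-1/(2n)}+J^2\delta^{-3}\delta'\big)\,.
\]
This is $O(\delta^2)$ for $J=\lfloor\delta^{-6n}\rfloor$ and $\delta'=\delta^{12n+6}$. It remains to apply Theorem~\ref{thm:main}(b) with $\delta'$ and an exponent in $(s,\mu)$.
\end{proof}

\appendix

\section{Almost Isometries}

\begin{lemma}\label{lem:rigid}
Let $d$ be the distance function of $g_*$. There are $t_0,C>0$ such that any map $F\colon(M,d)\to(M,d)$ with distortion at most $\gamma$ and with $t:=\sup_{y\in\bar\OO}d(Fy,y)\leq t_0$ satisfies $t\leq C\gamma$.
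\end{lemma}

\begin{proof}
Otherwise there are maps $F_k$ with $0<t_k\to0$ and $\gamma_k/t_k\to0$. The vector fields $X_k(y)=t_k^{-1}\exp_y^{-1}(F_ky)$ on $\bar\OO$ have supremum norm one. The function $D=d^2/2$ is smooth near the diagonal of $\bar\OO\times\bar\OO$. By Taylor's formula, uniformly for $y,y'\in\bar\OO$ within a small fixed distance of each other,
\begin{equation}\label{eq:killing}
\del_yD(y,y')X_k(y)+\del_{y'}D(y,y')X_k(y')=O(\gamma_k/t_k+t_k)\to0\,.
\end{equation}
Each point of $\bar\OO$ has a neighborhood, and nearby points $y_1',\dots,y_n'\in\OO$, such that the gradients $\nabla_yD(y,y_i')=-\exp_y^{-1}y_i'$ form a basis for all $y$ in the closure of that neighborhood. Cover $\bar\OO$ by finitely many such neighborhoods, and pass to a subsequence for which $X_k$ converges at all the points $y_i'$ involved. Solving \eqref{eq:killing} for $X_k(y)$ shows that $X_k$ converges uniformly on $\bar\OO$ to a smooth field $X$ of supremum norm one. By \eqref{eq:killing} the flow of $X$ preserves short distances, so $X$ is a Killing field on $\OO$.

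By \eqref{eq:gstar}, the scalar curvature near $o$ is $-24(n-1)\sum jy_j^2+O(\abs y^4)$. It has a nondegenerate critical point at $o$, which the flow of $X$ must fix. The skew-symmetric map $\nabla X(o)$ commutes with the Hessian at this point. The Hessian has simple eigenvalues, so $\nabla X(o)=0$. A Killing field on a connected open set that vanishes at a point together with its derivative vanishes identically, a contradiction.
\end{proof}

\section{Separation of Eigenvalues}\label{app:split}

Let $\del M\neq\emptyset$ and $J=\lfloor\delta^{-1}\rfloor$. Fix a closed collar $\mathcal N$ of $\del M$, disjoint from $\bar\OO$, on which $g=dy_n^2+h$ in boundary normal coordinates. Consider a metric $g'$ between $g_*/2$ and $2g_*$ with $\norm{g'-g}_{C^{s+4}(M\setminus\OO)}\leq1$. Then $E_{J+1}(g')\leq C\delta^{-1}$. By elliptic regularity for the Neumann problem there is $A_0$, independent of $g'$, such that for small $\delta$,
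\begin{equation}\label{eq:reg}
\norm u_{C^3(\mathcal N)}\leq\delta^{-A_0}\norm u_{L^2(M)}\,,\qquad u\in\operatorname{span}\{\psi_1,\dots,\psi_{J+1}\}\,.
\end{equation}

\begin{lemma}\label{lem:split}
There is $A>0$ with the following property. For small $\delta$ and any $\phi_1,\phi_2$ there is a smooth symmetric $2$-tensor field $\mathsf k$, supported in $\mathcal N\setminus\del M$, with $\norm{\mathsf k}_{C^{s+4}}\leq\delta$, such that for each of the two metrics $g_{N,\phi_i}+\mathsf k$ and each $j\leq J$,
\begin{itemize}
\item either $\abs{E_j-E_l}\geq\delta^A$ for all $l\neq j$,
\item or $\norm\psi_{C^2(\del M)}\leq\delta^2$ for every normalized eigenfunction $\psi$ with eigenvalue $E_j$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j=1$ the first alternative holds, since $E_2\geq c$. Put $A_1=2A_0+7$ and let $y^1,\dots,y^Q$ be a maximal $\delta^{A_0+A_1}$-separated subset of $\del M$. Then $Q$ is bounded by a fixed power of $\delta^{-1}$. In view of \eqref{eq:reg} and the inequality $\norm\psi_{C^2}\leq C\norm\psi_{C^0}^{1/3}\norm\psi_{C^3}^{2/3}$ on $\del M$, the second alternative holds as soon as $\abs{\psi(y^i)}<\delta^{A_1}$ for all $i$ and all $\psi$ in question.

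Let $\varrho=\delta^{A_2}$ with $A_2$ large. Choose smooth functions $b_i\geq0$ with disjoint supports in the interior of $M$, such that $b_i$ is supported within distance $\varrho$ of $y^i$, $\int b_i\,d\mathrm{vol}_g=1$ and $\norm{b_i}_{C^{s+4}}\leq C\varrho^{-n-s-4}$. Let $\tau=\varrho^{n+s+5}$. For $(t_1,\dots,t_Q)\in[0,\tau]^Q$ put $b=\sum t_ib_i$ and define $\mathsf k$ on $\mathcal N$ by
\[
g+\mathsf k=(1+b)^{3-n}dy_n^2+(1+b)h\,.
\]
Then $\norm{\mathsf k}_{C^{s+4}}\leq C\varrho\leq\delta$. The powers are chosen so that for real $u$ the integrand of $\mathfrak a_E(u,u)$ on $\mathcal N$ is
\[
\big((1+b)^{n-2}(\del_{y_n}u)^2+\abs{\nabla_hu}^2-E(1+b)u^2\big)\,d\mathrm{vol}_g\,.
\]

Fix one of the two phases, an index $i$, and all parameters except $t=t_i$. Let $u$ be a combination of the first $J+1$ eigenfunctions for some value of $t$, and let $0\leq E\leq C\delta^{-1}$. Since $\del_{y_n}u(y^i)=0$, it follows from \eqref{eq:reg} that at every value of $t$,
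\begin{equation}\label{eq:rankone}
\big\lvert(\del_t\mathfrak a_E)(u,u)+Eu(y^i)^2\big\rvert\leq\varkappa\norm u_{L^2}^2\,,\qquad\varkappa:=\varrho\,\delta^{-2A_0-2}\,.
\end{equation}
The $L^2$ norm may be taken in any of our metrics, as constants have been absorbed into a power of $\delta$. Put $\gamma=\tau\varkappa$. The combinations of the first $j+1$ eigenfunctions at $t$ that vanish at $y^i$ form a space of dimension at least $j$. Using it in the min-max principle at $t'$, and integrating \eqref{eq:rankone} with $E=E_{j+1}(t)$, we obtain
\begin{equation}\label{eq:interlace}
E_j(t')\leq E_{j+1}(t)+\gamma\,,\qquad t,t'\in[0,\tau]\,,\quad j\leq J\,.
\end{equation}

For $2\leq j\leq J$ let $\mathcal B$ be the set of $t$ for which $E_j(t)$ lies within $\gamma$ of $E_{j-1}(t)$ or $E_{j+1}(t)$, and some normalized eigenfunction with eigenvalue $E_j(t)$ has $\abs{\psi(y^i)}\geq\delta^{A_1}$. These conditions are closed, jointly in all the parameters. By \eqref{eq:interlace}, on $\mathcal B$ the function $E_j$ lies within $2\gamma$ of its maximum or its minimum over $[0,\tau]$. So $f(t)=E_j(t)-\varkappa t$ maps $\mathcal B$ into two intervals of length $3\gamma$. By \eqref{eq:kato} and \eqref{eq:rankone}, $f$ is Lipschitz and nonincreasing, and $f'\leq-c\delta^{2A_1}$ almost everywhere on $\mathcal B$. Therefore $\mathcal B$ has measure at most $C\tau\varkappa\delta^{-2A_1}$.

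By Fubini's theorem, the parameters for which $t_i\in\mathcal B$ for some $i$, some $j$ and one of the two phases occupy a fraction at most $CQJ\varkappa\delta^{-2A_1}$ of $[0,\tau]^Q$. This is less than one if $A_2$ is a large enough constant. Any other parameter gives the required $\mathsf k$, with $\delta^A=\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} G. Alessandrini and J. Sylvester, \emph{Stability for a multidimensional inverse spectral theorem}, Comm. Partial Differential Equations \textbf{15} (1990), 711--736.

\bibitem{AKKLT} M. Anderson, A. Katsuda, Y. Kurylev, M. Lassas, and M. Taylor, \emph{Boundary regularity for the Ricci equation, geometric convergence, and Gel'fand's inverse boundary problem}, Invent. Math. \textbf{158} (2004), 261--321.

\bibitem{AG} V. Arnaiz and C. Guillarmou, \emph{Stability estimates in inverse problems for the Schr\"odinger and wave equations with trapping}, arXiv:2106.11167.

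\bibitem{BK} M. Belishev and Y. Kurylev, \emph{To the reconstruction of a Riemannian manifold via its spectral data (BC-method)}, Comm. Partial Differential Equations \textbf{17} (1992), 767--804.

\bibitem{BKL} R. Bosi, Y. Kurylev, and M. Lassas, \emph{Reconstruction and stability in Gel'fand's inverse interior spectral problem}, arXiv:1702.07937.

\bibitem{BILL} D. Burago, S. Ivanov, M. Lassas, and J. Lu, \emph{Quantitative stability of Gel'fand's inverse boundary problem}, arXiv:2012.04435.

\bibitem{BLOS} L. Busch, M. Lassas, L. Oksanen, and M. Salo, \emph{On exponential instability of an inverse problem for the wave equation}, arXiv preprint, June 2025.

\bibitem{BMO} L. Busch, S. Mu\~noz-Thon, and L. Oksanen, \emph{(In)stability results for the light ray transform}, arXiv:2609.14387.

\bibitem{FK} S. A. Fulling and P. Kuchment, \emph{Coincidence of length spectra does not imply isospectrality}, arXiv:math/0505200.

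\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{KRS} H. Koch, A. R\"uland, and M. Salo, \emph{On instability mechanisms for inverse problems}, Ars Inven. Anal. (2021), Paper No.~7; revised version 2025, arXiv:2012.01855.

\bibitem{KrKL} K. Krupchyk, Y. Kurylev, and M. Lassas, \emph{Inverse spectral problems on a closed manifold}, J. Math. Pures Appl. \textbf{90} (2008), 42--59.

\bibitem{Man} N. Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems \textbf{17} (2001), 1435--1444.

\bibitem{Min} N. Minami, \emph{Local fluctuation of the spectrum of a multidimensional Anderson tight binding model}, Comm. Math. Phys. \textbf{177} (1996), 709--725.

\bibitem{Nei} A. I. Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. \textbf{48} (1984), 133--139.

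\bibitem{Par} L. Parnovski, \emph{Bethe--Sommerfeld conjecture}, Ann. Henri Poincar\'e \textbf{9} (2008), 457--508.

\bibitem{PS} R. T. Powers and E. St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

\bibitem{Rod} L. Rodino, \emph{Linear partial differential operators in Gevrey spaces}, World Scientific, 1993.

\bibitem{SU} P. Stefanov and G. Uhlmann, \emph{Stable determination of generic simple metrics from the hyperbolic Dirichlet-to-Neumann map}, Int. Math. Res. Not. (2005), no.~17, 1047--1061.

\bibitem{SUV} P. Stefanov, G. Uhlmann, and A. Vasy, \emph{On the stable recovery of a metric from the hyperbolic DN map with incomplete data}, arXiv:1505.02853.

\end{thebibliography}

\end{document}
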